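# A short proof that integrable Hamiltonians have small perturbations with positive metric entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burago, Chen and Ivanov proved that every completely integrable Hamiltonian with at least two degrees of freedom has $C^\infty$-small perturbations that have positive metric entropy and are entropy non-expansive. Their proof rests on the Berger–Turaev solution of Herman's positive entropy conjecture. We give a direct proof by explicit formulas, using only classical tools. It includes a short proof of Herman's conjecture.

## 1. Introduction

"Arbitrarily small" means of $C^k$ norm less than $\varepsilon$, for any prescribed $k$ and $\varepsilon>0$. Metric entropy, written $\operatorname{Ent}$, refers to normalized measures.

**Theorem.** Let $H$ be a smooth completely integrable Hamiltonian on a symplectic manifold $(\Omega^{2n},\omega)$, $n\ge2$. Let $U$ be a neighborhood of a Liouville torus $\mathcal T$. There are Hamiltonians $\widetilde H$, with $\widetilde H-H$ arbitrarily small and compactly supported in $U$, whose flow $\Phi^t$ has a periodic orbit $\gamma\subset U$ with the following properties.

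1. Every neighborhood of $\gamma$ contains a compact invariant set of positive volume on which the flow has positive entropy with respect to $\omega^n$.
2. Given a neighborhood of $\gamma$, the same holds for Liouville measure on every energy level sufficiently close to that of $\gamma$.
3. There is $o\in\gamma$ such that, for every $\varepsilon>0$, the set $\{o': \operatorname{dist}(\Phi^to',\Phi^to)\le\varepsilon\text{ for all }t\in\mathbb R\}$ has positive topological entropy.
4. If $\Omega$ is compact, the flow has positive entropy with respect to $\omega^n$ on all of $\Omega$.

This contains Theorem 1.1 of Burago–Chen–Ivanov [BCI]. Items 1 and 2 give positive metric entropy and entropy non-expansiveness as defined there. Item 3 says that the flow is also not entropy-expansive in Bowen's sense [Bo].

### Previous work

Katok [Ka] treated certain degenerate integrable systems. Burago and Ivanov [BI] treated geodesic flows of round spheres of dimension at least 4, and Chen [Ch] those of flat tori of dimension at least 3.

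The only proof of the general theorem that I know is that of [BCI]. It has three parts:

- Create a disc of periodic points for the return map on each of an interval of energy levels.
- Insert in these discs a map of positive metric entropy close to the identity.
- Recover a Hamiltonian from the new return maps, using a foliation by Lagrangian submanifolds.

The existence of the inserted map was Herman's conjecture, proved by Berger and Turaev [BT]; see also [Ar]. They construct a stochastic island, approximate it by renormalization near a homoclinic tangency, and repair the heteroclinic connections that the approximation breaks. Later results on geodesic flows [Kl, LLUZ] also quote their theorem.

### What is new

The contribution is the proof, which uses no result of [BCI] or [BT]. There are two simplifications.

- **A direct construction replaces the Berger–Turaev theorem.** A product of four explicit shears has positive entropy (Lemma 1). One formula makes this product *exactly* the return map of an arbitrarily small Hamiltonian (Lemma 2). Nothing is approximated, so nothing needs repair.
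- **All energy levels are treated at once.** After a small perturbation, $H$ is a function $h(J)$ of a single action variable on a tube (Lemma 3). The final Hamiltonian is $h(J+K)$, up to a cutoff. No Hamiltonian has to be recovered from a family of maps.

The realization result [BCI, Proposition 4.1] is therefore not needed. As it is the other principal result of that paper, Section 6 gives it a short independent proof. I do not reprove the more general theorem of [BT] about arbitrary non-hyperbolic periodic points.

Several ideas are borrowed. The map in Lemma 1 is a smooth linked twist map, and the positivity argument goes back to Burton–Easton [BE] and Wojtkowski [Wo]. Producing shear-like factors near the identity by strongly anisotropic rescaling is Turaev's idea [Tu], also used in [BT]. Concatenating factors along a slow rotation appears, outside the symplectic category, in [BGH]. The Morse lemma with slow oscillators in Lemma 3, and the shrinking balls in Section 5, are adapted from [BCI].

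### Conventions and classical tools

We write $\mathbb T=\mathbb R/\mathbb Z$ and $\omega=dq\wedge dp$. Hamilton's equations are $\dot q=H_p$, $\dot p=-H_q$. Besides action-angle coordinates, Birkhoff's theorem and the variational principle, we use the following facts.

- **Morse lemma with a parameter** [Hö, Appendix C.6]. Suppose $g(y,I)$ is smooth and $y=0$ is a nondegenerate critical point of $g(\cdot,0)$. Then there are local coordinates $(P,I)$ centered at the origin in which $g=c(I)+\frac12\sum\epsilon_iP_i^2$. Here $\epsilon_i=\pm1$ and $c(I)$ is the critical value of $g(\cdot,I)$.
- **Pesin's formula** [Pe]. The entropy of a smooth area-preserving diffeomorphism $f$ of a closed surface is the mean of $\lambda=\lim\frac1k\log\|Df^k\|$.
- **Abramov's formula** [Ab]. The special flow over $f$ has entropy $\operatorname{Ent}(f)$ divided by the mean of the roof function.
- **Affinity of entropy** [Wa, Chapter 8]. For a continuous map of a compact metric space, the entropy of an average of invariant probability measures is the average of their entropies. In particular, positive entropy on an invariant set of positive measure implies positive entropy.

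## 2. Four shears with positive entropy

Put $\delta=1/10$. Choose a smooth odd function $\psi:\mathbb T\to[-\frac14,\frac14]$ such that $\psi'=\pm1$ wherever $|\psi|\le2\delta$. A triangular wave with slightly rounded corners will do. Put $w=\psi'$ and $\ell=\max|w'|>0$.

Define a smooth step function by $\tau(v)=0$ for $v\le-\delta$, by $\tau(v)=1$ for $v\ge\delta$, and by

$$\tau(v)=\frac1{1+\exp(-\ell\tan 5\pi v)}\qquad(|v|<\delta).$$

For $|v|<\delta$ we have $\tau'\ge5\pi\ell\,\tau(1-\tau)>\ell\min(\tau,1-\tau)$. Since $w$ is $1$-periodic and $\ell$-Lipschitz,

$$\tau'(v)>\big|w(u\pm\tau(v))-w(u)\big|\qquad(u\in\mathbb T,\ |v|<\delta).\tag{1}$$

On the cylinder $\mathbb T\times\mathbb R$ define the area-preserving maps

$$T(u,v)=(u+\tau(v),v),\qquad V(u,v)=(u,v+\psi(u)),\qquad f=V\circ T^{-1}\circ V^{-1}\circ T.$$

**Lemma 1.** The map $f$ preserves the annulus $M=\{|v|\le\frac12\}$ and has positive entropy there with respect to area.

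*Proof.* Put $\hat v=v-\psi(u)$ and $\hat T=VT^{-1}V^{-1}$, so that $f=\hat TT$. In the coordinates $(u,\hat v)$, the map $\hat T$ is $(u,\hat v)\mapsto(u-\tau(\hat v),\hat v)$.

The map $T$ preserves the annulus $A=\{|v|<\delta\}$, and $\hat T$ preserves $\hat A=\{|\hat v|<\delta\}$. Outside its own annulus, each map is the identity and has identity derivative. Thus both preserve $X=A\cup\hat A$. Since $X\subset\{|v|<\frac14+\delta\}$, we may regard $f$ as a smooth map of the torus obtained by gluing the boundary circles of $M$.

Give tangent vectors the following coordinates:

$$(\xi,\zeta)=(dv,\ du-w\,dv)\ \text{ on }A,\qquad(\xi,\zeta)=(du+w\,d\hat v,\ -d\hat v)\ \text{ on }\hat A.$$

On $A\cap\hat A$ we have $|\psi|<2\delta$, so $w=\pm1$. Substituting $d\hat v=dv-w\,du$ shows that there the second pair is $w$ times the first. So $(\xi,\zeta)$ is defined on $X$ up to a common sign. It gives a norm uniformly equivalent to the Euclidean one.

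Differentiate $T$ using the first pair and $\hat T$ using the second. On $X$ we get

$$DT=\pm\begin{pmatrix}1&0\\ b&1\end{pmatrix},\qquad D\hat T=\pm\begin{pmatrix}1&\hat b\\0&1\end{pmatrix},$$

where $b=0$ off $A$, $\hat b=0$ off $\hat A$, and

$$b=\tau'(v)+w(u)-w(u+\tau(v))\ \text{ on }A,\qquad \hat b=\tau'(\hat v)+w(u)-w(u-\tau(\hat v))\ \text{ on }\hat A.$$

By (1), $b>0$ on $A$ and $\hat b>0$ on $\hat A$. Hence $Df$ is, up to sign, a nonnegative matrix with upper left entry $1+b\cdot(\hat b\circ T)$.

The upper left entry of a product of nonnegative matrices is at least the product of their upper left entries. Birkhoff's theorem therefore gives

$$\int_X\lambda\ \ge\ \int_X\log\big(1+b\cdot(\hat b\circ T)\big).$$

The last integrand is nonnegative. It is positive on the open set $T^{-1}(A\cap\hat A)$, which is nonempty because $\psi(0)=0$. Pesin's formula finishes the proof. ∎

## 3. Small Hamiltonians with positive entropy

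**Lemma 2.** Let $B\subset\mathbb R^{2m}$ be an open ball, $m\ge1$. There are arbitrarily small time-periodic Hamiltonians $K\in C_c^\infty(B\times\mathbb T)$ whose time-one map has positive entropy with respect to Lebesgue measure on $\overline B$.

The case $m=1$ proves Herman's conjecture.

Here is the idea. The Hamiltonian $a(x)y$ carries the band $|a(x)y|\le\eta$ around a cylinder at speed $a(x)$. Describe an orbit by its arrival time $u$ modulo $1$ and its energy $\eta v$. Where the band is thin and fast, a force of order $\eta$ changes $v$ by order one. Where it is wide and slow, a relative change of speed of order $\eta$ changes $u$ by order one. So both kinds of shear cost arbitrarily little.

*Proof.* We first construct $K(x,y,t)$ for $(x,y)$ in the cylinder $\mathbb T\times\mathbb R$.

**Step 1: a Hamiltonian for the four shears.** Let $g_1(v)$ be a primitive of $\tau$ and $g_2(u)$ a primitive of $\psi$. The latter is periodic because $\psi$ is odd. Put $g_3=-g_1$ and $g_4=-g_2$. The time-one maps of $g_1,\dots,g_4$ are $T,V^{-1},T^{-1},V$.

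Choose disjoint closed intervals $I_1<I_2<I_3<I_4$ in $(0,1)$. Let $\rho_i\ge0$ be a smooth function on $\mathbb T$ of integral $1$, supported in the interior of $I_i$. Put $G(x,u,v)=\sum_i\rho_i(x)g_i$. Solving

$$\frac{du}{dx}=G_v,\qquad\frac{dv}{dx}=-G_u\tag{2}$$

from $x=0$ to $x=1$ gives the map $f$. Note that $G_v=(\rho_1-\rho_3)\tau$ is bounded.

**Step 2: the definition of $K$.** Fix a smooth $\kappa:\mathbb T\to[0,1]$ equal to $0$ on $I_1\cup I_3$ and to $1$ on $I_2\cup I_4$. For $0<\eta<\sigma<1/\sup|G_v|$, put

$$a(x)=\eta+(\sigma-\eta)\kappa(x),\qquad t_0(x)=\int_0^x\frac{dx'}{a(x')},\qquad\Delta=\frac1a+G_v.$$

Then $\Delta\ge1/\sigma-\sup|G_v|>0$. For fixed $\sigma$, the number $t_0(1)$ depends continuously on $\eta$ and tends to infinity as $\eta\to0$. We use only values of $\eta$ for which it is an integer. There are arbitrarily small such values.

The formulas

$$t=u+t_0(x),\qquad y=\eta\Big(\frac v{a(x)}+G(x,u,v)\Big)$$

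define a diffeomorphism $(x,u,v)\mapsto(x,t,y)$ of $\mathbb T^2\times\mathbb R$, because $\partial y/\partial v=\eta\Delta$ has a positive lower bound. Define $K(x,y,t)=\eta v$. Equivalently, $K$ is the unique solution of

$$\boxed{\ y=\frac{K}{a(x)}+\eta\,G\Big(x,\ t-t_0(x),\ \frac K\eta\Big).\ }\tag{3}$$

**Step 3: the return map is $f$.** Differentiating (3) in $y$ and in $t$ gives $K_y=1/\Delta$ and $K_t=-\eta G_u/\Delta$. Consider the extended flow

$$\dot x=K_y,\qquad\dot y=-K_x,\qquad\dot t=1.$$

Along it $\dot K=K_t$, so

$$\dot x=\frac1\Delta,\qquad\dot u=1-\frac{\dot x}a=\frac{G_v}\Delta,\qquad\dot v=\frac{K_t}\eta=-\frac{G_u}\Delta.$$

This is a time change of (2). Its return map to $\{x=0\}$ is exactly $f$.

Let $Z$ be the compact invariant set swept out by the orbits through $\{0\}\times M$. The invariant volume is $dx\,dy\,dt=\eta\Delta\,dx\,du\,dv$. Here (2) preserves $du\,dv$, and $\Delta\,dx$ is the time element along orbits. So the flow on $Z$, with this volume, is a special flow over $(M,f,\text{area})$. It has positive entropy by Lemma 1 and Abramov's formula.

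On $Z$ we have $|v|\le1$, since each of the two vertical shears changes $v$ by at most $\frac14$. As $a\ge\eta$, it follows that $Z\subset\{|y|<2\}$ for small $\eta$.

**Step 4: $K$ is small.** Fix $\sigma$ and let $\eta\to0$. We claim that $K\to\sigma\kappa(x)y$ in $C^\infty$ on $\{|y|\le3\}$. There are three cases in (3).

- Off the supports of the $\rho_i$, we have $K=a(x)y$, and $a\to\sigma\kappa$.
- On $I_2$ and $I_4$, we have $a=\sigma$, so
$$K=\sigma y-\sigma\eta\,\rho_i(x)\,g_i\big(t-t_0(x)\big).$$
Here $g_i$ is periodic and $t_0'=1/\sigma$. Every derivative of the last term is therefore $O(\eta)$.
- On $I_1$ and $I_3$, we have $a=\eta$, so
$$K=\eta v,\qquad\text{where}\quad y=v+\eta\,\rho_i(x)\,g_i(v).$$
By the implicit function theorem, $v(x,y)\to y$ in $C^\infty$. Hence $K\to0$.

This proves the claim. Choosing first $\sigma$ and then $\eta$ makes $K$ arbitrarily small on $\{|y|\le3\}$.

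**Step 5: transfer to a ball.** Multiply $K$ by a fixed cutoff in $y$, equal to $1$ on $[-2,2]$ and supported in $(-3,3)$. This does not change the flow on $Z$. The extended flow is the suspension of the time-one map $\varphi$, so $\varphi$ has positive entropy on $\mathbb T\times[-3,3]$.

The map $(x,y)\mapsto r\sqrt{y+4}\,(\cos2\pi x,-\sin2\pi x)$ embeds this annulus in the plane with constant Jacobian $\pi r^2$. For a fixed small $r$, a translate of the image lies in any given disc $D$. Transport $\pi r^2K$ by this embedding and extend it by zero. The new Hamiltonian generates the conjugate flow, which settles $m=1$. We keep the names $K$ and $\varphi$.

For $m>1$, choose a product $D\times D'\subset B$ of a disc and a ball. Fix $\chi\in C_c^\infty(D')$ equal to $1$ near a smaller closed ball $D''$. The Hamiltonian $K(z_1,t)\chi(z')$ has time-one map $\varphi\times\mathrm{id}$ on the invariant set $\overline D\times D''$. This set has positive measure, so the entropy is positive. ∎

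## 4. A tube of periodic orbits

From now on $m=n-1$.

**Lemma 3.** After an arbitrarily small perturbation of $H$, compactly supported in $U$, some open subset of $U$ has coordinates

$$(z,s,J)\in B\times(\mathbb R/N\mathbb Z)\times(-r,r)$$

in which $\omega=\omega_0+ds\wedge dJ$ and $H=h(J)$, with $h'>0$. Here $B$ is a ball in standard $(\mathbb R^{2m},\omega_0)$ and $N$ is a positive integer.

*Proof.* Take action-angle coordinates $(q,p)$ on a neighborhood of $\mathcal T=\{p=0\}$ inside $U$, so that $H=H(p)$. Add a small linear function of $p$, cut off away from $p=0$, to make $\nabla H(0)$ a nonzero rational vector. After a change of coordinates induced by $GL(n,\mathbb Z)$, we have $\nabla H(0)=(0,\dots,0,\nu)$ with $\nu>0$.

Write $q=(x,\theta)\in\mathbb T^m\times\mathbb T$ and $p=(y,I)\in\mathbb R^m\times\mathbb R$. Add a small cut-off multiple of $|y|^2$ to make $H_{yy}(0)$ invertible.

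Let $h(I)$ be the critical value of $H(\cdot,I)$ near $y=0$. Then $h'(0)=\nu$, so $h$ is increasing and invertible near $0$. The function $h^{-1}\circ H(\cdot,I)$ has the same nondegenerate critical point, with critical value $I$. The Morse lemma gives coordinates $(P,I)$ in which

$$H=h\Big(I+\tfrac12\sum\epsilon_iP_i^2\Big).$$

Write $y=y(P,I)$, and for $x$ near $0$ put

$$Q=(\partial y/\partial P)^{\mathsf T}x,\qquad\Theta=\theta+x\cdot\partial y/\partial I\in\mathbb T.$$

Locally $Q\cdot dP+\Theta\,dI=x\cdot dy+\theta\,dI$. So, with $z=(Q,P)$, the functions $(z,\Theta,I)$ are symplectic coordinates near the circle $\{x=0,\ p=0\}$.

Fix a cutoff $\chi(z,I)$ supported in this chart and equal to $1$ near $(0,0)$. Replace $H$ by

$$h\Big(I+\tfrac12\sum\epsilon_i\big(P_i^2+(2\pi/N)^2\chi\,Q_i^2\big)\Big).$$

This change tends to $0$ in $C^\infty$ as the integer $N$ tends to infinity. Fix a large $N$. Near the circle we now have

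$$H=h\big(I+L(z)\big),\qquad L=\tfrac12\sum\epsilon_i\big(P_i^2+(2\pi/N)^2Q_i^2\big).$$

Every nonzero orbit of the linear flow $R_s$ of $L$ has minimal period $N$. Take a small $z_*\ne0$ and a ball $B$ centered at $z_*$, so small that $B,R_1B,\dots,R_{N-1}B$ are disjoint. Define

$$\Gamma(z,s,J)=\big(R_sz,\ s\bmod1,\ J-L(z)\big),\qquad(z,s,J)\in B\times(\mathbb R/N\mathbb Z)\times(-r,r).$$

If $z_*$, $B$ and $r$ are small enough, the image lies where $\chi=1$. Since $R_s$ preserves $L$, we get $H\circ\Gamma=h(J)$. The disjointness of the sets $R_jB$ makes $\Gamma$ injective.

Finally, on each slice $\{s=\text{const}\}$ the form $\Gamma^*\omega$ restricts to $R_s^*\omega_0=\omega_0$. Also $\Gamma_*\partial_s$ is the Hamiltonian vector field of $I+L$, so $\iota_{\partial_s}\Gamma^*\omega=\Gamma^*d(I+L)=dJ$. Hence $\Gamma^*\omega=\omega_0+ds\wedge dJ$, and $\Gamma$ gives the required coordinates. ∎

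## 5. Proof of the Theorem

Make the perturbation of Lemma 3 and work in its tube. Choose balls $B_1,B_2,\dots$ that shrink to the center $z_*$ of $B$ and have disjoint closures in $B\setminus\{z_*\}$.

Given $k$ and $0<\varepsilon<r/4$, Lemma 2 provides $K_j\in C_c^\infty(B_j\times\mathbb T)$ with $\|K_j\|_{C^{k+j}}<2^{-j}\varepsilon$, whose time-one map $\varphi_j$ has positive entropy on $\overline{B_j}$. The sum $K=\sum K_j$ is smooth and compactly supported in $B\times\mathbb T$. It satisfies $\|K\|_{C^k}<\varepsilon$, and it vanishes with all its derivatives at $z=z_*$.

Fix a cutoff $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-r/2,r/2]$ and supported in $(-3r/4,3r/4)$. Put

$$\boxed{\ \widetilde H=h\big(J+\chi(J)K(z,s)\big)\ }$$

in the tube, and $\widetilde H=H$ elsewhere. This is an arbitrarily small perturbation with compact support in $U$.

Let $F=J+K(z,s)$. Where $|F|\le r/4$ we have $|J|<r/2$, and so $\widetilde H=h(F)$. There the equations of motion are

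$$\dot F=0,\qquad\dot s=h'(F),\qquad\dot z=h'(F)\,X_{K(\cdot,s)}(z),\tag{4}$$

where $X_{K(\cdot,s)}$ is the Hamiltonian vector field of $K(\cdot,s)$. Up to constant factors, the volume is $dz\,ds\,dF$ and the Liouville measure on a level is $dz\,ds$.

By (4), the circle $\gamma=\{z=z_*,\ J=0\}$ is a periodic orbit, and the compact sets

$$\Lambda_{j,c}=\{z\in\overline{B_j},\ F=c\},\qquad|c|\le r/4,$$

are invariant. The flow on $\Lambda_{j,c}$ is the special flow over $\varphi_j^N$ with constant roof $N/h'(c)$. Its entropy with respect to Liouville measure is therefore

$$h'(c)\operatorname{Ent}(\varphi_j)>0.$$

The sets $\Lambda_j=\bigcup_{|c|\le r/(4j)}\Lambda_{j,c}$ are compact and invariant, and they shrink to $\gamma$ as $j\to\infty$. This proves item 2. They have positive volume, so affinity of entropy gives items 1 and 4.

For item 3, let $o=(z_*,0,0)$ and $Y_j=\Lambda_{j,0}\cap\{s=0\}$. By (4), every orbit starting in $Y_j$ has $s(t)=h'(0)t$, exactly as the orbit of $o$ does. It also satisfies $z(t)\in\overline{B_j}$ and $|J(t)|\le\sup|K_j|$. Its distance from $\Phi^to$ therefore tends to $0$ as $j\to\infty$, uniformly in $t$ and in the starting point. The map $\Phi^{N/h'(0)}$ acts on $Y_j$ as $\varphi_j^N$, so $Y_j$ has positive topological entropy by the variational principle. ∎

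## 6. Complement: realizing Poincaré maps

This section is not used above. It reproves [BCI, Proposition 4.1] by the classical generating function method (compare [BL]), with the energy as a parameter.

**Proposition.** Let $H$ be any smooth Hamiltonian on $\Omega^{2n}$, $n\ge2$. Let $\Sigma_0,\Sigma_1$ be hypersurfaces transverse to its flow, whose Poincaré map $R:\Sigma_0\to\Sigma_1$ is a diffeomorphism. Let $x_0$ be an interior point of the orbit arc from $y_0\in\Sigma_0$ to $R(y_0)$, and let $U$ be a neighborhood of $x_0$. Then $y_0$ has a neighborhood $W\subset\Sigma_0$ with the following property.

Suppose that a diffeomorphism $\widetilde R:\Sigma_0\to\Sigma_1$ is sufficiently $C^\infty$-close to $R$ and equals $R$ outside $W$. Suppose also that it preserves $H$ and is symplectic on each level of $H$. Then $\widetilde R$ is the Poincaré map of a Hamiltonian $\widetilde H$ equal to $H$ outside $U$. Moreover, $\widetilde H\to H$ in $C^\infty$ as $\widetilde R\to R$.

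*Proof.* Assume $H(x_0)=0$. The Hamiltonian flow-box theorem gives symplectic coordinates $(z,s,J)$ centered at $x_0$ with $H=J$. Take a small box $\{|z|,|s|,|J|<2r\}\subset U$. Transported along orbits, $(z,J)$ are coordinates on $\Sigma_0$ near $y_0$. Let $W=\{|z|,|J|<r\}$. Then

$$R^{-1}\widetilde R(z,J)=(\varphi_J(z),J),$$

where $\varphi_J$ is symplectic and close to the identity. Extend it by $\varphi_J(z)=z$ for $|z|\ge r$ or $|J|\ge r$.

Write $\varphi_J(q,p)=(Q,P)$. Since $\varphi_J$ is $C^1$-close to the identity, $(q,P)$ are global coordinates on $\mathbb R^{2m}$. The form $(p-P)\cdot dq+(Q-q)\cdot dP$ is closed. It vanishes outside the $r$-ball, whose complement is connected. So it equals $dS_J$ for a unique $S_J(q,P)$ vanishing outside that ball. This function is smooth and small jointly in $(q,P,J)$, and it is zero for $|J|\ge r$.

Fix a smooth $\beta(s)$ equal to $0$ for $s\le-r$ and to $1$ for $s\ge r$. The generating functions $q\cdot P+\beta(s)S_J(q,P)$ define an isotopy from the identity to $\varphi_J$. By the Hamilton–Jacobi equation, its Hamiltonian is

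$$K(Q,P,s,J)=\beta'(s)S_J(q,P),\qquad\text{where}\quad Q=q+\beta(s)\,\partial_PS_J(q,P).$$

It is small and supported in $\{|z|,|s|,|J|\le r\}$. Define $\widetilde H$ implicitly by

$$\widetilde H=J+K(z,s,\widetilde H).$$

As $\sup|\partial_JK|<1$, there is a unique solution. It is smooth, equals $J$ outside this smaller box, and tends to $J$ in $C^\infty$ as $\widetilde R\to R$.

The level $\{\widetilde H=c\}$ is also the level $c$ of the Hamiltonian $J+K(z,s,c)$. The two flows on it therefore have the same orbits, and $s$ increases along both. Crossing the box thus applies $\varphi_c$ to $z$. Hence the Poincaré map of $\widetilde H$ is $\widetilde R$. ∎
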